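\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Cloc}{\mathcal C^{\alpha}_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}

\title{A min--max proof of the white noise limit for the\\
gradient squared of the discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cipriani, Hazra, Rapoport and Ruszel
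that the centered gradient squared of the discrete Gaussian free field on
$U/\eps\cap\Z^d$, $d\ge2$, converges after rescaling to white noise in
$\Cloc(U)$ for every $\alpha<-d/2$. Tested against a function, the field is a
weighted sum of independent centered $\chi^2$ variables, one for each site.
The min--max principle shows that the weights are, up to a small error, the
values of the test function. The theorem thus reduces to the central limit
theorem for independent variables, and no estimate on a Green's function is
needed. The proof also gives convergence up to the boundary and the value
$8d^2$ of the susceptibility. The $k$-point correlation functions are
recovered from the same representation.
\end{abstract}

\section{Introduction}

The discrete Gaussian free field (DGFF) is the random interface whose energy is
the sum of the squares of its increments along the edges of a graph. The
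fluctuations of its energy density were determined by Cipriani, Hazra, Rapoport
and Ruszel \cite{CHRR}. For a bounded domain $U\subset\R^d$ and the DGFF
$\Gamma$ on $U_\eps=U/\eps\cap\Z^d$ with zero boundary values, they considered
\[
  \Phi_\eps(v)=\sum_{i=1}^d :\!\big(\Gamma(v+e_i)-\Gamma(v)\big)^2\!: \ ,
  \qquad v\in U_\eps ,
\]
where the colons indicate that the mean is subtracted. They proved two theorems
on this field. Our main purpose is a simpler proof of the second one, the
scaling limit. We also prove the first, so that both are covered.

\subsection*{$k$-point correlation functions}

Theorem 1 of \cite{CHRR} writes the joint moments of $\Phi_\eps$ as sums over
cycles of products of double differences of the Green's function, and gives
their limit at distinct macroscopic points. It is derived there by counting
Feynman diagrams and applying a convergence theorem of Kassel and Wu \cite{KW}.
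We obtain the cycles by expanding a trace, and we prove the convergence
statement in the Appendix.

\subsection*{Scaling limit}

Theorem 2 of \cite{CHRR} states that
\begin{equation}\label{eq:intro}
  \frac{\eps^{-d/2}}{\sqrt\chi}\,\Phi_\eps\ \overset{d}{\longrightarrow}\ W
  \qquad\text{in }\Cloc(U),\quad \alpha<-d/2 ,
\end{equation}
where $W$ is white noise and $\chi$ is a lattice sum called the susceptibility.
The original proof starts from the $k$-point functions. It uses the decay of
the double differences of the Green's function, their comparison with the
infinite-volume ones, and a bound on cyclic lattice sums of every length,
adapted from D\"urre \cite{Durre}.

Later, Coppini and Ruszel \cite{CR1} proved white noise limits in negative
Sobolev spaces for functions of stationary lattice Gaussian fields by means of
the fourth moment theorem. They discuss the gradient of the DGFF and the
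non-stationary setting as well. Their method avoids diagrams. It still needs
summability of the covariance, and on a domain the limiting variance has to be
identified separately. See also \cite{CR2} for a cumulant criterion for
stationary fields.

\subsection*{Proof ideas}

For a weight $a$ on $U_\eps$, diagonalize the quadratic form
$\sum_v a(v)|\nabla u(v)|^2$ with respect to the Dirichlet energy
$\sum_v|\nabla u(v)|^2$. There are as many eigenvalues as sites, and
\[
  \sum_{v}a(v)\Phi_\eps(v)=2d\sum_{v}\lambda(v)\,(Z_v^2-1)
\]
with independent standard Gaussians $Z_v$. Now use as trial space the functions
supported on the $m$ sites where $a$ is smallest, and then those supported where
it is largest. The min--max principle shows that the $m$-th eigenvalue differs
from the $m$-th smallest value of $a$ by at most $\max|\nabla_i a|$. For a slowly
varying weight we therefore have $\lambda\approx a$, and both the Gaussian limit
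and its variance can be read off. The bound $\sum\lambda^2\le d\sum a^2$, valid
for every weight, gives the moment estimate needed for tightness.

The ingredients have earlier sources. Diagonalizing a Gaussian quadratic form is
classical \cite[Chapter 6]{Janson}. The localization of the eigenvalues is known
in numerical analysis, where they are the eigenvalues of a diffusion operator
preconditioned by the Laplacian. It is due to Gergelits, Mardal, Nielsen and
Strako\v s \cite{GMNS}, and the min--max argument is that of Ladeck\'y,
Pultarov\'a and Zeman \cite{LPZ}; see \cite{PL} for finite differences. We prove
the version we need in full. Our contribution is to observe that it yields
\eqref{eq:intro}. As in \cite{CHRR}, we pass from moment bounds to tightness
with the general criterion of Furlan and Mourrat \cite{FM}.

\paragraph{Structure of the paper}
Section~\ref{sec:not} contains the definitions and Section~\ref{sec:main} the
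statements. The proofs are in Section~\ref{sec:proofs}, and
Section~\ref{sec:dis} comments on the scope of the method. The proof of
\eqref{eq:intro} consists of Subsections~\ref{sub:key} and~\ref{sub:wn}. It uses
neither the $k$-point functions nor the Appendix.

\section{Notation and preliminaries}\label{sec:not}

\paragraph{Notation}
Throughout, $d\ge2$, $[k]=\{1,\dots,k\}$, and $e_1,\dots,e_d$ is the standard
basis of $\R^d$. The floor $\floor{x}$ is taken coordinatewise. We write
$\Pi([k])$ for the set of partitions of $[k]$. For a finite set $B$ with
$|B|\ge2$, $S^0_{\mathrm{cycl}}(B)$ is the set of permutations of $B$ consisting
of a single cycle; it is empty if $|B|=1$. Joint cumulants are denoted by
$\kappa$, and the $n$-th cumulant of one variable by $\kappa_n$. For
$u:\Z^d\to\R$ let
\[
  \nabla_iu(v)=u(v+e_i)-u(v),\qquad
  \Delta_{\Z^d}u(v)=\frac1{2d}\sum_{w\sim v}\big(u(w)-u(v)\big).
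\]
For functions of two variables, a superscript $(1)$ or $(2)$ indicates the
variable on which a difference or a derivative acts.

\subsection{The free field and white noise}

Let $U\subset\R^d$ be non-empty, bounded, open and connected, with $\mathcal C^1$
boundary, and let $U_\eps=U/\eps\cap\Z^d$. For finite $\Lambda\subset\Z^d$, the
Green's function $G_\Lambda$ is the inverse of the matrix $-\Delta_{\Z^d}$
restricted to $\Lambda\times\Lambda$, extended by zero. We write $G_0$ for the
Green's function of $\Z^d$ if $d\ge3$, and for minus the potential kernel if
$d=2$. The continuum Green's function $G_U$ is normalized in the same way as the
discrete one:
\begin{equation}\label{eq:GU}
  -\tfrac1{2d}\Delta G_U(\cdot,y)=\delta_y\ \text{ in }U,\qquad
  G_U(\cdot,y)=0\ \text{ on }\partial U .
\end{equation}

\begin{definition}[Gradient squared of the DGFF]
The DGFF on $\Lambda$ is the centered Gaussian field $\Gamma$ on $\Z^d$ with
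covariance $G_\Lambda$. Its gradient squared is
\[
  \Phi(v)=\sum_{i=1}^d\Big((\nabla_i\Gamma(v))^2
      -\E\big[(\nabla_i\Gamma(v))^2\big]\Big),\qquad v\in\Lambda ,
\]
and $\Phi(v)=0$ for $v\notin\Lambda$. When $\Lambda=U_\eps$ we write $\Phi_\eps$,
and we regard this field as a distribution by setting
\[
  \langle\Phi_\eps,f\rangle=\int_U\Phi_\eps(\floor{x/\eps})f(x)\dd x .
\]
\end{definition}

\begin{definition}[White noise]
White noise on $U$ is the random distribution $W$ for which
$\langle W,f\rangle$ is centered Gaussian with variance $\|f\|^2_{L^2(U)}$.
\end{definition}

Both $\Phi_\eps$ and $W$ are also distributions on $\R^d$, acting on a test
function through its restriction to $U$.

\subsection{Besov--H\"older spaces}

We follow \cite[Definition 2.1]{FM}. For $\alpha<0$ put
\[
  \|h\|_{\mathcal C^\alpha}=\sup_{\rho\in(0,1]}\ \sup_{x\in\R^d}\ \sup_\eta\
  \rho^{-\alpha-d}\int_{\R^d}h(y)\,\eta\Big(\frac{y-x}{\rho}\Big)\dd y ,
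\]
where $\eta$ ranges over the functions supported in the unit ball with
$\|\eta\|_{\mathcal C^{-\floor{\alpha}}}\le1$. For open $V\subseteq\R^d$, the
space $\Cloc(V)$ is the completion of the test functions for the seminorms
$h\mapsto\|\zeta h\|_{\mathcal C^\alpha}$, $\zeta\in\mathcal C_c^\infty(V)$.
It is a separable Fr\'echet space of distributions, so a law on it is
determined by the laws of the pairings with test functions. The restriction map
$\Cloc(\R^d)\to\Cloc(U)$ is continuous by definition.

\section{Main results}\label{sec:main}

We keep the numbering of \cite{CHRR}.

\begin{theorem}\label{thm:kpoint}
Let $x^{(1)},\dots,x^{(k)}\in U$, and let $\eps$ be so small that the points
$x^{(j)}_\eps=\floor{x^{(j)}/\eps}$ lie in $U_\eps$. Then
\begin{equation}\label{eq:kpoint}
  \E\Big[\prod_{j=1}^k\Phi_\eps\big(x^{(j)}_\eps\big)\Big]
  =\sum_{\pi\in\Pi([k])}\prod_{B\in\pi}2^{|B|-1}
   \sum_{\sigma\in S^0_{\mathrm{cycl}}(B)}\ \sum_{\eta:B\to[d]}\ \prod_{j\in B}
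   \nabla^{(1)}_{\eta(j)}\nabla^{(2)}_{\eta(\sigma(j))}
   G_{U_\eps}\big(x^{(j)}_\eps,x^{(\sigma(j))}_\eps\big).
\end{equation}
If the points $x^{(j)}$ are distinct, then $\eps^{-dk}$ times this quantity
converges, as $\eps\to0$, to
\begin{equation}\label{eq:kpointlimit}
  \sum_{\pi\in\Pi([k])}\prod_{B\in\pi}2^{|B|-1}
   \sum_{\sigma\in S^0_{\mathrm{cycl}}(B)}\ \sum_{\eta:B\to[d]}\ \prod_{j\in B}
   \partial^{(1)}_{\eta(j)}\partial^{(2)}_{\eta(\sigma(j))}
   G_U\big(x^{(j)},x^{(\sigma(j))}\big).
\end{equation}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{CHRR}, the factor $1/(2d)$ appears in the discrete
Laplacian but not in \eqref{eq:GU}. With that convention \eqref{eq:kpointlimit}
has to be multiplied by $(2d)^k$. This does not affect the next theorem.
\end{remark}

\begin{theorem}\label{thm:wn}
The constant
\[
  \chi=2\sum_{v\in\Z^d}\sum_{i,j\in[d]}
       \Big(\nabla_i^{(1)}\nabla_j^{(2)}G_0(0,v)\Big)^2
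\]
equals $8d^2$; in particular $0<\chi<\infty$. For every $\alpha<-d/2$, as
$\eps\to0$,
\[
  \frac{\eps^{-d/2}}{\sqrt\chi}\,\Phi_\eps\ \overset{d}{\longrightarrow}\ W
\]
in $\Cloc(\R^d)$, and hence in $\Cloc(U)$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:wn} uses only that $U$ is bounded and open.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Previous results from the literature}

Apart from the min--max principle and the theorems of Lyapunov and Prokhorov,
the proof of Theorem~\ref{thm:wn} uses two general facts. The first is the
Fourier representation of $G_0$ \cite[Chapter 4]{LL}. With
$q_j(\theta)=e^{\ii\theta_j}-1$ and $|q|^2=\sum_j|q_j|^2$, it reads
\begin{equation}\label{eq:fourier}
  G_0(v,w)-G_0(0,0)=2d\int_{[-\pi,\pi]^d}
  \frac{\cos((v-w)\cdot\theta)-1}{|q(\theta)|^2}\,\frac{\dd\theta}{(2\pi)^d}.
\end{equation}
The second is a Kolmogorov-type criterion, valid for arbitrary random
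distributions.

\begin{theorem}[Furlan and Mourrat {\cite[Theorem 1.1]{FM}}]\label{thm:FM}
For each integer $r\ge1$ there are functions
$\phi,\psi^{(1)},\dots,\psi^{(2^d-1)}\in\mathcal C_c^r(\R^d)$ with the following
property. Let $(X_m)_{m\in\N}$ be random linear forms on
$\mathcal C_c^r(\R^d)$, let $1\le p<\infty$, and let $|\beta|<r$. Suppose that
there is $C<\infty$ such that, for all $m$, $i$, $n\ge0$ and $x\in\R^d$,
\[
  \E\big[|\langle X_m,\phi(\cdot-x)\rangle|^p\big]^{1/p}\le C,\qquad
  2^{dn}\,\E\big[|\langle X_m,\psi^{(i)}(2^n(\cdot-x))\rangle|^p\big]^{1/p}
  \le C\,2^{-n\beta}.
\]
Then $(X_m)$ is tight in $\Cloc(\R^d)$ for every $\alpha<\beta-d/p$.
\end{theorem}

The limit in Theorem~\ref{thm:kpoint}, and nothing else, requires the following
known lemma (compare \cite{CFL} and \cite[Theorem 1]{KW}). We prove it in the
Appendix.

\begin{lemma}\label{lem:green}
For distinct $x,y\in U$ and $i,j\in[d]$,
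\[
  \lim_{\eps\to0}\eps^{-d}\,\nabla_i^{(1)}\nabla_j^{(2)}
  G_{U_\eps}\big(\floor{x/\eps},\floor{y/\eps}\big)
  =\partial_i^{(1)}\partial_j^{(2)}G_U(x,y).
\]
\end{lemma}

\subsection{Reduction to independent variables}\label{sub:key}

\begin{lemma}\label{lem:key}
Let $\Lambda\subset\Z^d$ be finite, let $a:\Z^d\to\R$ vanish outside $\Lambda$,
and put $\omega=\max_{v\in\Z^d,\,i\in[d]}|\nabla_ia(v)|$. There are real numbers
$(\lambda(v))_{v\in\Lambda}$ and independent standard Gaussians
$(Z_v)_{v\in\Lambda}$, both depending on $a$, such that
\begin{align}
  \sum_{v\in\Lambda}a(v)\Phi(v)&=2d\sum_{v\in\Lambda}\lambda(v)(Z_v^2-1),
     \label{eq:diag}\\
  \sum_{v\in\Lambda}\lambda(v)^2&\le d\sum_{v\in\Lambda}a(v)^2,\label{eq:HS}\\
  |\lambda(v)-a(v)|&\le\omega\qquad\text{for all }v\in\Lambda.\label{eq:loc}
\end{align}
\end{lemma}

\begin{proof}
Let $N=|\Lambda|$. On the $N$-dimensional space of functions vanishing outside
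$\Lambda$, consider the quadratic forms
\[
  D(u)=\sum_{v\in\Z^d}\sum_{i\in[d]}(\nabla_iu(v))^2,\qquad
  Q(u)=\sum_{v\in\Z^d}\sum_{i\in[d]}a(v)(\nabla_iu(v))^2 .
\]
Since $D$ is positive definite, there is a $D$-orthonormal basis
$u_1,\dots,u_N$ that diagonalizes $Q$, with eigenvalues
$\lambda_1\le\dots\le\lambda_N$. List the sites of $\Lambda$ so that
$a(v_1)\le\dots\le a(v_N)$, and put $\lambda(v_m)=\lambda_m$.

\emph{Proof of \eqref{eq:diag}.} Summation by parts gives
$D(u)=-2d\sum_vu(v)\Delta_{\Z^d}u(v)$, so $\Gamma$ has density proportional to
$\exp(-D(u)/(4d))$. Hence
\begin{equation}\label{eq:expansion}
  \Gamma=\sqrt{2d}\,\sum_{m=1}^NZ_{v_m}u_m
\end{equation}
with independent standard Gaussians $Z_v$, and
$Q(\Gamma)=2d\sum_v\lambda(v)Z_v^2$. Subtract the means.

\emph{Proof of \eqref{eq:HS}.} Use as row indices the edges $(v,i)$ for which
$v$ or $v+e_i$ is in $\Lambda$. Let $M$ be the matrix whose $m$-th column is
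$(\nabla_iu_m(v))_{(v,i)}$, and let $A$ be the diagonal matrix with entry $a(v)$
at $(v,i)$. By the choice of the basis,
\begin{equation}\label{eq:matrices}
  M^{\mathsf T}M=I,\qquad
  M^{\mathsf T}AM=\operatorname{diag}(\lambda_1,\dots,\lambda_N).
\end{equation}
As $M$ has operator norm one, the Hilbert--Schmidt norm of $M^{\mathsf T}AM$ is
at most that of $A$. This is \eqref{eq:HS}.

\emph{Proof of \eqref{eq:loc}.} Let $u$ be supported in $\{v_1,\dots,v_m\}$. If
$\nabla_iu(v)\ne0$, then $v$ or $v+e_i$ is in this set, and so
$a(v)\le a(v_m)+\omega$. Thus $Q\le(a(v_m)+\omega)D$ on a subspace of dimension
$m$, and the min--max principle gives $\lambda_m\le a(v_m)+\omega$. In the same
way, $Q\ge(a(v_m)-\omega)D$ on the functions supported in $\{v_m,\dots,v_N\}$.
These form a subspace of dimension $N-m+1$, so $\lambda_m\ge a(v_m)-\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kpoint}}

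Take $\Lambda=U_\eps$, and let $T$ be the covariance matrix of $\nabla\Gamma$.
Its entry at $((v,i),(w,j))$ is $\nabla_i^{(1)}\nabla_j^{(2)}G_{U_\eps}(v,w)$.
By \eqref{eq:expansion}, $T=2d\,MM^{\mathsf T}$. For $n\ge2$ we have
$\kappa_n(Z_v^2-1)=2^{n-1}(n-1)!$, so \eqref{eq:diag} and \eqref{eq:matrices}
give
\[
  \kappa_n\Big(\sum_va(v)\Phi_\eps(v)\Big)
  =2^{n-1}(n-1)!\sum_v(2d\lambda(v))^n=2^{n-1}(n-1)!\,\tr\big[(AT)^n\big].
\]
Let $B\subseteq[k]$ have $n$ elements. Choose
$a=\sum_{j\in B}t_j\mathbf 1_{\{x^{(j)}_\eps\}}$ and compare the coefficients of
$\prod_{j\in B}t_j$. On the left we get $n!$ times the joint cumulant. The trace
gives a sum over the $n!$ orderings of $B$, and each cycle
$\sigma\in S^0_{\mathrm{cycl}}(B)$ arises from exactly $n$ orderings. Therefore
\[
  \kappa\big(\Phi_\eps(x_\eps^{(j)}):j\in B\big)
  =2^{|B|-1}\sum_{\sigma\in S^0_{\mathrm{cycl}}(B)}\ \sum_{\eta:B\to[d]}\
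   \prod_{j\in B}\nabla^{(1)}_{\eta(j)}\nabla^{(2)}_{\eta(\sigma(j))}
   G_{U_\eps}\big(x^{(j)}_\eps,x^{(\sigma(j))}_\eps\big).
\]
For $|B|=1$ both sides vanish. A joint moment is the sum over partitions of the
products of the cumulants of the blocks, which proves \eqref{eq:kpoint}. Each
term there is a product of $k$ double differences. If the $x^{(j)}$ are
distinct, Lemma~\ref{lem:green} applies to every factor and gives
\eqref{eq:kpointlimit}. \qed

\subsection{Proof of Theorem~\ref{thm:wn}}\label{sub:wn}

\subsubsection*{The value of $\chi$}

Take differences in \eqref{eq:fourier}. Since an odd function of $\theta$
integrates to zero, we get
\[
  \nabla_j^{(1)}\nabla_k^{(2)}G_0(0,v)
  =2d\int_{[-\pi,\pi]^d}\frac{q_j\overline{q_k}}{|q|^2}\,
   e^{-\ii v\cdot\theta}\,\frac{\dd\theta}{(2\pi)^d}.
\]
Now $\sum_{j,k}|q_j\overline{q_k}|^2=|q|^4$, so Parseval's identity gives
$\chi=2(2d)^2=8d^2$.

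\subsubsection*{The tested field}

Write $X_\eps=\eps^{-d/2}\Phi_\eps/\sqrt\chi$. Given $f\in L^2(U)$, extended by
zero, put
\[
  a_\eps(v)=\eps^{-d/2}\int_{\eps(v+[0,1)^d)}f(x)\dd x\quad(v\in U_\eps),
  \qquad a_\eps(v)=0\quad(v\notin U_\eps).
\]
Then $\eps^{-d/2}\langle\Phi_\eps,f\rangle=\sum_va_\eps(v)\Phi_\eps(v)$, and
$\sum_va_\eps(v)^2\le\|f\|_{L^2(U)}^2$ by the Cauchy--Schwarz inequality. As
$\sqrt\chi=2d\sqrt2$, Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:sum}
  \langle X_\eps,f\rangle
  =\sum_{v\in U_\eps}\lambda_\eps(v)\,\frac{Z_v^2-1}{\sqrt2},\qquad
  \sum_{v\in U_\eps}\lambda_\eps(v)^2\le d\,\|f\|_{L^2(U)}^2 .
\end{equation}
The variables $(Z_v^2-1)/\sqrt2$ are i.i.d.\ with mean zero and variance one.

\subsubsection*{Tightness}

\begin{prop}\label{prop:tight}
For every $\alpha<-d/2$ and every sequence $\eps_m\to0$, the sequence
$(X_{\eps_m})$ is tight in $\Cloc(\R^d)$.
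\end{prop}

\begin{proof}
For $|t|\le1/4$ we have
$\log\E[e^{t(Z_v^2-1)}]=-t-\frac12\log(1-2t)\le2t^2$. Suppose
$\|f\|_{L^2(U)}=1$. By \eqref{eq:sum}, $|\lambda_\eps(v)|\le\sqrt d$, so we may
take $t=\pm\lambda_\eps(v)/(4\sqrt d)$. Independence then gives
\[
  \E\Big[\exp\Big(\pm\langle X_\eps,f\rangle/\sqrt{8d}\Big)\Big]\le e^{1/8}.
\]
By homogeneity, for every $1\le p<\infty$ there is $C_p$, depending only on $p$
and $d$, such that
\begin{equation}\label{eq:moment}
  \E\big[|\langle X_\eps,f\rangle|^p\big]^{1/p}\le C_p\|f\|_{L^2(U)}
  \qquad\text{for all }\eps>0,\ f\in L^2(U).
\end{equation}
Since $\|\psi(2^n(\cdot-x))\|_{L^2(\R^d)}=2^{-dn/2}\|\psi\|_{L^2(\R^d)}$ for any
$\psi\in L^2(\R^d)$, the hypotheses of Theorem~\ref{thm:FM} hold with
$\beta=-d/2$, any $r>|\alpha|$ and any $p$. Choose $p$ so large that
$\alpha<-d/2-d/p$.
\end{proof}

\subsubsection*{Finite-dimensional distributions}

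\begin{prop}\label{prop:fdd}
For $f_1,\dots,f_k\in L^2(U)$, the vector
$(\langle X_\eps,f_j\rangle)_{j\in[k]}$ converges in law to
$(\langle W,f_j\rangle)_{j\in[k]}$ as $\eps\to0$.
\end{prop}

\begin{proof}
By linearity it suffices to show that
$\E[e^{\ii\langle X_\eps,f\rangle}]\to\exp(-\frac12\|f\|^2_{L^2(U)})$ for each
$f\in L^2(U)$. By \eqref{eq:moment}, the left side is Lipschitz in
$f\in L^2(U)$, uniformly in $\eps$. We may therefore assume that
$f\in\mathcal C_c^\infty(U)$ and $f\ne0$.

In that case $a_\eps(v)=\eps^{d/2}(f(\eps v)+\mathcal O(\eps))$ uniformly in
$v\in\Z^d$, so that $\omega=\mathcal O(\eps^{d/2+1})$. By \eqref{eq:loc},
\[
  \lambda_\eps(v)=\eps^{d/2}\big(f(\eps v)+\mathcal O(\eps)\big)
  \qquad\text{uniformly in }v\in U_\eps .
\]
Since $|U_\eps|=\mathcal O(\eps^{-d})$, a Riemann sum approximation gives
\begin{equation}\label{eq:lyap}
  \sum_{v\in U_\eps}\lambda_\eps(v)^2=\|f\|_{L^2(U)}^2+\mathcal O(\eps),\qquad
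  \sum_{v\in U_\eps}|\lambda_\eps(v)|^3=\mathcal O(\eps^{d/2}).
\end{equation}
Lyapunov's central limit theorem, applied to \eqref{eq:sum}, concludes the proof.
\end{proof}

By Proposition~\ref{prop:tight} and Prokhorov's theorem, every sequence
$\eps_m\to0$ has a subsequence along which $X_{\eps_m}$ converges in law in
$\Cloc(\R^d)$. By Proposition~\ref{prop:fdd}, the limit has the law of $W$. This
proves Theorem~\ref{thm:wn}. \qed

\section{Discussion and open questions}\label{sec:dis}

The argument is quantitative. For a fixed non-zero
$f\in\mathcal C_c^\infty(U)$, the Berry--Esseen theorem and \eqref{eq:lyap} show
that the Kolmogorov distance between $\langle X_\eps,f\rangle$ and
$\langle W,f\rangle$ is $\mathcal O(\eps)$.

Lemma~\ref{lem:key} makes no use of translation invariance. Give the edges
arbitrary positive conductances $c(v,i)$, and insert them in $D$, $Q$ and
$\Phi$. Let $\Gamma$ again have density proportional to $\exp(-D(u)/(4d))$.
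After multiplying the rows of $M$ by $\sqrt{c(v,i)}$, the proof is unchanged.
Hence $\eps^{-d/2}\Phi_\eps/\sqrt{8d^2}$ converges to $W$ for any choice of
conductances, with no ellipticity or ergodicity assumption.

The method does use that $\Phi$ is the energy density. For the square of a
single partial difference, the weight is not slowly varying from edge to edge,
and the min--max bounds no longer determine the variance. For higher powers of
the gradient there is no quadratic form to diagonalize. We do not know whether
those fields admit an equally direct treatment.

\appendix
\section{Appendix: convergence of the Green's function differences}

We prove Lemma~\ref{lem:green} by the classical argument: the Green's functions
converge, and convergence of discrete harmonic functions passes to their
differences \cite{CFL}. Let $g$ be the radial fundamental solution of
$-\frac1{2d}\Delta$. It is $-\frac2\pi\log|x|$ if $d=2$, and a multiple of
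$|x|^{2-d}$ if $d\ge3$. We use Donsker's theorem and two textbook facts.
\begin{enumerate}
\item[(a)] As $|v|\to\infty$, $G_0(0,v)=g(v)+c_d+\mathcal O(|v|^{-d})$, where
$c_d$ is a constant that vanishes for $d\ge3$
\cite[Theorems 4.3.1 and 4.4.4]{LL}.
\item[(b)] If $h$ is discrete harmonic in the ball of radius $R\ge1$ about
$z\in\Z^n$, and $|h|\le K$ on this ball and its outer boundary, then
$|\nabla_sh(z)|\le C_nK/R$ for all $s\in[n]$ \cite[Theorem 6.3.8]{LL}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Let $O=\{(x,y)\in U^2:x\ne y\}$, and define
$h_\eps(x,y)=\eps^{2-d}G_{U_\eps}(x/\eps,y/\eps)$ on $\eps\Z^{2d}$.

\emph{Step 1: $h_\eps-G_U\to0$ uniformly on the lattice points of compact
subsets of $O$.} As $G_U$ is continuous on $O$, it is enough to show that
$h_\eps(x_\eps,y_\eps)\to G_U(x,y)$ whenever lattice points $(x_\eps,y_\eps)$
tend to $(x,y)\in O$. Let $S$ be simple random walk and $\tau$ its exit time
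from $U_\eps$. By uniqueness for the discrete Dirichlet problem,
$G_{U_\eps}(v,w)=G_0(v,w)-\E_v[G_0(S_\tau,w)]$. Insert (a). For $d=2$ the
constant and the terms in $\log\eps$ cancel, and in every dimension
\[
  h_\eps(x_\eps,y_\eps)=g(x_\eps-y_\eps)
  -\E_{x_\eps/\eps}\big[g(\eps S_\tau-y_\eps)\big]+\mathcal O(\eps^2).
\]
By Donsker's theorem and Skorokhod's representation, we may assume that the
rescaled walks converge almost surely, locally uniformly in time, to a Brownian
motion $b$ started at $x$. Let $\tau_U$ be its exit time from $U$. A
$\mathcal C^1$ domain satisfies the exterior cone condition, so $b$ almost
surely visits the complement of $\overline U$ arbitrarily soon after $\tau_U$.
On $[0,t]$ with $t<\tau_U$, it stays in a compact subset of $U$. Hence the
rescaled exit times converge to $\tau_U$, and $\eps S_\tau\to b_{\tau_U}$. By
bounded convergence,
\[
  h_\eps(x_\eps,y_\eps)\longrightarrow
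  g(x-y)-\E_x\big[g(b_{\tau_U}-y)\big]=G_U(x,y).
\]

\emph{Step 2: differences.} For $s\in[2d]$ write
$\nabla_s^\delta h(z)=(h(z+\delta e_s)-h(z))/\delta$. Suppose that $h$ is smooth
on $O$ and that, on every compact subset of $O$, the lattice functions $k_\eps$
are discrete harmonic for small $\eps$ and satisfy $k_\eps-h\to0$ uniformly. We
claim that $\nabla_s^\eps k_\eps$ and $\partial_sh$ have the same properties.

Differences of harmonic functions are harmonic. Applying (b) twice with $R$ of
order $1/\eps$, we see that $\nabla_s^\eps\nabla_s^\eps k_\eps$ is bounded on
compact sets, uniformly in small $\eps$. For $\delta=m\eps$, the quotient
$\nabla_s^\delta k_\eps(z)$ is the average of
$\nabla_s^\eps k_\eps(z+\ell\eps e_s)$ over $0\le\ell<m$. So, on a compact set
and for small $\delta$,
\[
  |\nabla_s^\eps k_\eps-\partial_sh|
  \le C\delta+|\nabla_s^\delta(k_\eps-h)|+|\nabla_s^\delta h-\partial_sh|
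  \le C'\delta+|\nabla_s^\delta(k_\eps-h)| .
\]
Take $m=\floor{\delta_0/\eps}$, let $\eps\to0$, and then let $\delta_0\to0$.
This proves the claim.

On $O$ the function $h_\eps$ is discrete harmonic in each of its two variables,
hence also as a function on $\eps\Z^{2d}$. By Step 1 we may apply the claim to
$h_\eps$ and $G_U$, first with $s=i$ and then with $s=d+j$. Since
\[
  \nabla^\eps_{d+j}\nabla^\eps_ih_\eps(\eps v,\eps w)
  =\eps^{-d}\,\nabla_i^{(1)}\nabla_j^{(2)}G_{U_\eps}(v,w),
\]
the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHRR}
A.~Cipriani, R.~S. Hazra, A.~Rapoport, and W.~M. Ruszel.
Properties of the gradient squared of the discrete Gaussian free field.
\emph{J. Stat. Phys.}, 190:171, 2023. arXiv:2207.09401.

\bibitem{CR1}
F.~Coppini and W.~M. Ruszel.
Central limit theorems for non-linear functionals of Gaussian fields via Wiener
chaos decomposition. arXiv:2512.13148, 2025.

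\bibitem{CR2}
F.~Coppini and W.~M. Ruszel.
Gaussian fluctuations of differential observables of stationary lattice fields.
arXiv:2610.04452, 2026.

\bibitem{CFL}
R.~Courant, K.~Friedrichs, and H.~Lewy.
\"Uber die partiellen Differenzengleichungen der mathematischen Physik.
\emph{Math. Ann.}, 100:32--74, 1928.

\bibitem{Durre}
F.~M. D\"urre.
\emph{Self-organized critical phenomena}.
PhD thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2009.

\bibitem{FM}
M.~Furlan and J.-C. Mourrat.
A tightness criterion for random fields, with application to the Ising model.
\emph{Electron. J. Probab.}, 22:1--29, 2017. arXiv:1502.07335.

\bibitem{GMNS}
T.~Gergelits, K.-A. Mardal, B.~F. Nielsen, and Z.~Strako\v s.
Laplacian preconditioning of elliptic PDEs: localization of the eigenvalues of
the discretized operator. \emph{SIAM J. Numer. Anal.}, 57:1369--1394, 2019.

\bibitem{Janson}
S.~Janson.
\emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

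\bibitem{KW}
A.~Kassel and W.~Wu.
Transfer current and pattern fields in spanning trees.
\emph{Probab. Theory Related Fields}, 163:89--121, 2015.

\bibitem{LPZ}
M.~Ladeck\'y, I.~Pultarov\'a, and J.~Zeman.
Guaranteed two-sided bounds on all eigenvalues of preconditioned diffusion and
elasticity problems solved by the finite element method.
\emph{Appl. Math.}, 66(1):21--42, 2021.

\bibitem{LL}
G.~F. Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{PL}
I.~Pultarov\'a and M.~Ladeck\'y.
Two-sided guaranteed bounds to individual eigenvalues of preconditioned finite
element and finite difference problems.
\emph{Numer. Linear Algebra Appl.}, 28(5):e2382, 2021.

\end{thebibliography}

\end{document}
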